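\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\def\Ad{\operatorname{Ad}}
\def\id{\operatorname{id}}
\def\supp{\operatorname{supp}}
\def\diag{\operatorname{diag}}
\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\JJ{\mathcal{J}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Exel-Larsen Crossed Products and Crown-Free Monoids]{Exel-Larsen Crossed Products and\\Crown-Free Monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
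Brownlowe and Raeburn showed that a $C^*$-algebra embeds in Exel's crossed product exactly when the transfer operator is almost faithful on a certain ideal. We study the same question for Larsen's crossed product by a monoid $P$, where a second necessary condition appears. For a submonoid $P$ of a group, we prove that the two conditions are sufficient for all systems if and only if the divisibility order of $P$ contains no crown. Over these monoids, which include $\N^2$, we compute the kernel of the canonical map into any relative Cuntz-Pimsner algebra of any product system. Over $\N^3$ the embedding problem is undecidable, even for finite-dimensional algebras. Over an arbitrary monoid, we show that faithful transfer operators always give an embedding, and we compute the kernel when the algebra is commutative.
\end{abstract}
\maketitle

\section{Introduction}

Exel's crossed product \cite{e1} is built from a unital $C^*$-algebra $A$, an endomorphism $\alpha$ and a transfer operator $L$. Its defining relations can force part of $A$ to vanish. Brownlowe and Raeburn determined when this happens: $A$ embeds if and only if $L$ is almost faithful on an ideal $K_\alpha$ \cite[Theorem~4.2]{br}. Their theorem has been extended to non-unital algebras \cite{brv,kw}, and the kernel is known for the relative Cuntz-Pimsner algebras of a single bimodule \cite{kat,kl}.

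In \cite{lar}, Larsen introduced a crossed product $A\rtimes_{\alpha,L}P$ for actions of an abelian monoid $P$, and identified it as a relative Cuntz-Pimsner algebra of a product system in the sense of Fowler \cite{f}. Her construction makes sense for any monoid. The general embedding theorems which apply to such algebras assume that $P$ is directed and that the left actions are injective, usually with a compactness hypothesis as well \cite{sy,am,seh}. More is known if one changes the relations. The coefficient algebra always embeds in Sehnem's covariance algebra \cite{seh}, and the equivariant quotients of the Nica-Toeplitz algebra have been classified for proper, and for strong compactly aligned, systems over $\N^d$ \cite{bil,dk}. But Larsen's relations do not include Nica covariance, and these results do not decide when $A$ embeds in her algebra.

Here we extend the theorem of Brownlowe and Raeburn to monoids, and find exactly how far the extension goes. There is now an ideal $K_s$ for each $s\in P$. If $j_A:A\to A\rtimes_{\alpha,L}P$ is injective, then each $L_s$ is almost faithful on $K_s$, and $L_s(K_{st})\subseteq K_t$. Our main result, Theorem~\ref{main}, says that for a submonoid $P$ of a group the converse holds for all systems if and only if $P$ is \emph{crown-free}. Free monoids, totally ordered cones and $\N^2$ are crown-free, whereas $\N^3$ and $\N\setminus\{1\}$ are not. The endomorphisms need not be unital or injective, and we assume no properness, compact alignment or amenability.

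In \S\ref{sec-rcp} we obtain a lower bound for the kernel of the canonical map into a relative Cuntz-Pimsner algebra, and in \S\ref{sec-free} we prove that it is attained over crown-free monoids. The main theorem is in \S\ref{sec-inj}. Its proof is completed in \S\ref{sec-crown}, where we use a crown to encode equations between unitaries. The same construction shows that no computable criterion for injectivity exists over $\N^3$. In \S\ref{sec-faithful} we prove that the obstructions disappear, over every monoid, when the transfer operators are faithful. In particular, the criterion for commutative algebras in \cite[Corollary~4.3]{br} holds over every monoid.

\section{Relative Cuntz-Pimsner algebras of product systems}\label{sec-rcp}

Ideals are closed and two-sided, square brackets denote closed linear spans, and Hilbert bimodules are essential as left modules. For a Hilbert bimodule $X$ over a $C^*$-algebra $A$, with left action $\phi$, and an ideal $I$ of $A$, put
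\[
J(X):=\phi^{-1}(\KK(X)),\qquad X^{-1}(I):=\{a\in A:\langle x,a\cdot y\rangle\in I\text{ for all }x,y\in X\}.
\]
The ideal $X^{-1}(I)$ is the kernel of the left action on $X/XI$. The map $X^{-1}$ preserves intersections, $X^{-1}(0)=\ker\phi$, and $(X\otimes_AY)^{-1}=X^{-1}\circ Y^{-1}$. By an \emph{$A$-space} we mean a Hilbert space $H$ with a non-degenerate representation of $A$, whose kernel we call $\ker H$. Embeddings and isomorphisms of $A$-spaces are $A$-linear and isometric. The induced $A$-space $X\otimes H:=X\otimes_AH$ has kernel $X^{-1}(\ker H)$.

Let $P$ be a monoid with identity $e$, and let $X=(X_s)_{s\in P}$ be a product system over $A$ \cite{f}, with left actions $\phi_s$. Thus $X_e=A$, and an associative multiplication identifies $X_s\otimes_AX_t$ with $X_{st}$. A \emph{Toeplitz representation} $\psi$ of $X$ is multiplicative and restricts to a Toeplitz representation $(\psi_s,\psi_e)$ of each $X_s$. It induces homomorphisms $\psi^{(s)}$ on $\KK(X_s)$ with $\psi^{(s)}(\Theta_{x,y})=\psi_s(x)\psi_s(y)^*$. Given a family $K$ of ideals $K_s\subseteq J(X_s)$, we call $\psi$ \emph{coisometric on $K$} if $\psi^{(s)}(\phi_s(a))=\psi_e(a)$ for $s\in P$ and $a\in K_s$. The algebra $\OO(K,X)$ is generated by a universal such representation \cite{lar}, whose restriction to $A$ we denote by $k_A$.

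When $\psi$ acts on a Hilbert space $H$, the operator $\psi^{(s)}(\phi_s(a))$ agrees with $\psi_e(a)$ on $[\psi_s(X_s)H]$ and vanishes on the complement. So $\psi$ is coisometric on $K$ if and only if
\begin{equation}\label{coiso}
\psi_e(K_s)\text{ annihilates }H\ominus[\psi_s(X_s)H]\text{ for every }s\in P.
\end{equation}

\begin{definition}
Let $\infty$ be a new symbol, and put $s\infty=\infty$ for $s\in P$. A family $(N_t)_{t\in P\cup\{\infty\}}$ of ideals of $A$ is \emph{coherent} if $N_e=A$ and
\begin{equation}\label{coh}
N_{st}=N_s\cap X_s^{-1}(N_t)\quad\text{for }s\in P,\ t\in P\cup\{\infty\}.
\end{equation}
The constant family $A$ is coherent, and so is every intersection of coherent families. We write $\widehat K$ for the smallest coherent family with $K_s\subseteq\widehat K_s$ for all $s\in P$.
\end{definition}

Identities of the same shape as \eqref{coh} define the T-families of Bilich \cite{bil}, which generalise Katsura's T-pairs \cite{kat}.

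\begin{lemma}\label{lower}
There is a coherent family $N$ with $K_s\subseteq N_s$ for $s\in P$ and $N_\infty=\ker k_A$. In particular, $\widehat K_\infty\subseteq\ker k_A$.
\end{lemma}

\begin{proof}
Represent $\OO(K,X)$ faithfully and non-degenerately on $H$, and let $\psi$ be the resulting representation of $X$. Put $W_\infty=H$ and $W_s=H\ominus[\psi_s(X_s)H]$. The isomorphism $x\otimes\xi\mapsto\psi_s(x)\xi$ of $X_s\otimes H$ onto $[\psi_s(X_s)H]$ takes $X_s\otimes[\psi_t(X_t)H]$ onto $[\psi_{st}(X_{st})H]$. Hence
\begin{equation}\label{wand}
W_e=0\quad\text{and}\quad W_{st}\cong W_s\oplus(X_s\otimes W_t)\quad\text{for }s\in P,\ t\in P\cup\{\infty\}.
\end{equation}
So the ideals $N_t=\ker W_t$ are coherent, and $K_s\subseteq N_s$ by \eqref{coiso}.
\end{proof}

We want to reverse this argument. The next two lemmas take us from a coherent family back to spaces satisfying \eqref{wand}. The first uses standard manipulations with compact operators.

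\begin{lemma}\label{compact}
Let $s,t\in P$.
\begin{itemize}
\item[(a)] $J(X_s)\cap X_s^{-1}(J(X_t))\subseteq J(X_{st})\subseteq X_s^{-1}(J(X_t))$.
\item[(b)] If $I$ is an ideal with $I\cap\ker\phi_t=0$, then $J(X_{st})\cap X_s^{-1}(I)\subseteq J(X_s)$.
\item[(c)] If $N$ is coherent and $N_\infty=0$, then the ideals $N'_r:=N_r\cap J(X_r)$ for $r\in P$, together with $N'_\infty:=0$, are coherent.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in X_s$, let $T_x:X_t\to X_{st}$ be the adjointable operator $y\mapsto xy$. Note that $\phi_{st}(a)=\phi_s(a)\otimes1$.

(a) If $a\in J(X_s)\cap X_s^{-1}(J(X_t))$, then $\phi_s(a)$ is compact with range in $X_sJ(X_t)$. It is therefore a limit of sums of operators $\Theta_{x\cdot b,y}$ with $b\in J(X_t)$, and $\Theta_{x\cdot b,y}\otimes1=T_x\phi_t(b)T_y^*$ is compact. The second inclusion follows from $\phi_t(\langle x,a\cdot y\rangle)=T_x^*\phi_{st}(a)T_y$.

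(b) The homomorphism $T\mapsto T\otimes1$ is injective, and hence isometric, on the ideal $\{T\in\LL(X_s):\langle X_s,TX_s\rangle\subseteq I\}$. Let $a\in J(X_{st})\cap X_s^{-1}(I)$, and let $(k_\lambda)$ be an approximate identity for $\KK(X_s)$. Since $k_\lambda\otimes1\to1$ pointwise and $\phi_{st}(a)$ is compact,
\[
\|(1-k_\lambda)\phi_s(a)\|=\|(1-k_\lambda\otimes1)\phi_{st}(a)\|\to0.
\]

(c) Equation \eqref{coh} at $\infty$ says that $N_r\cap\ker\phi_r=0$ for all $r$, and this passes to $N'$. The remaining equations follow from (a), and from (b) with $I=N_t$.
\end{proof}

Fix an infinite cardinal $\kappa$ which bounds the cardinalities of the state space of $A$ and of every $X_s$. For an ideal $I$, let $W(I)$ be the direct sum of $\kappa$ copies of the GNS space of each state which vanishes on $I$. Then $\ker W(I)=I$ and $\dim W(I)\le\kappa$. Every $A$-space of dimension at most $\kappa$ which is annihilated by $I$ embeds in $W(I)$, because it is a sum of at most $\kappa$ cyclic subspaces.

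\begin{lemma}\label{generic}
Let $I$ and $N$ be ideals of $A$ with $N\subseteq J(X_s)$, and put $I'=N\cap X_s^{-1}(I)$.
\begin{itemize}
\item[(a)] Every cyclic $A$-space $H$ with $I'H=0$ and $[NH]=H$ embeds in $X_s\otimes W(I)$.
\item[(b)] $W(I')\cong W(N)\oplus(X_s\otimes W(I))$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\omega$ be the state given by a cyclic unit vector. Then $\omega|_N$ is a state which vanishes on the kernel $I'$ of $N\to\KK(X_s/X_sI)$, so it comes from a state of $\KK(X_s/X_sI)$. The module $X_s/X_sI$ is an imprimitivity bimodule between this algebra and an ideal of $A/I$. Thus the GNS space of the latter state has the form $X_s\otimes H'$ with $IH'=0$. Its cyclic vector lies in $X_s\otimes H''$ for a countably generated $H''\subseteq H'$, and $H''$ embeds in $W(I)$. We obtain a vector state of $A$ on $X_s\otimes W(I)$ which agrees with $\omega$ on $N$. It equals $\omega$, because a state of an ideal has a unique state extension.

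(b) The right side is annihilated by $I'$ and has dimension at most $\kappa$, so it embeds in the left. A cyclic $A$-space $H$ with $I'H=0$ is the sum of the cyclic spaces $H\ominus[NH]$ and $[NH]$, so by (a) it embeds in the right side. Since the right side is isomorphic to $\kappa$ copies of itself, $W(I')$ embeds in it. Now apply the Schr\"oder-Bernstein theorem for representations.
\end{proof}

\section{Crown-free monoids}\label{sec-free}

In this section $P$ is a submonoid of a group $G$. We preorder $G$ by $g\le h\Longleftrightarrow g^{-1}h\in P$. The monoid $P$ may have non-trivial units.

\begin{definition}
Let $n\ge2$. An \emph{$n$-crown} in a preordered set consists of elements $a_1,\dots,a_n,b_1,\dots,b_n$, indexed modulo $n$, such that
\[
a_j\le b_i\Longleftrightarrow j\in\{i,i+1\}.
\]
When $n=2$ we also require that there is no $c$ with $a_1,a_2\le c\le b_1,b_2$. We say that $P$ is \emph{crown-free} if $(P,\le)$ has no $n$-crown for any $n\ge2$.
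\end{definition}

The absence of $2$-crowns is the Riesz interpolation property. A condition of this kind on finite digraphs appears in Davidson's work on dilation theory \cite{dav}.

\begin{example}
Suppose that two elements of $P_1$ are comparable whenever they have a common upper bound, as in a free monoid or a totally ordered cone, and that any two elements of $P_2$ are comparable. Then $P_1\times P_2$ is crown-free. Indeed, bounded pairs have least upper bounds, so there are no $2$-crowns. Given an $n$-crown with $n\ge3$, choose $a_i$ with maximal first coordinate. This coordinate dominates those of $a_{i\pm1}$. Whichever of $b_{i-1}$ and $b_i$ has the larger second coordinate then dominates $a_{i-1}$, $a_i$ and $a_{i+1}$, which is impossible.
\end{example}

\begin{example}\label{Nd}
In $\N^d$ with $d\ge3$, the first three generators $a_i$ and the sums $b_i=a_i+a_{i+1}$ form a $3$-crown. In $\N\setminus\{1\}$, the elements $2,3$ and $5,6$ form a $2$-crown. In fact a finitely generated cancellative abelian monoid without non-trivial units is crown-free only if it is $0$, $\N$ or $\N^2$. For if an atom $a$ satisfies $a\le x+y$, then interpolating in $a,x\le x+a,x+y$ gives $a\le x$ or $a\le y$. So the atoms are prime and the monoid is free abelian.
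\end{example}

\begin{thm}\label{kernel}
Let $X$ be a product system over a crown-free submonoid $P$ of a group, and let $K_s\subseteq J(X_s)$ be ideals. Then the kernel of $k_A:A\to\OO(K,X)$ is $\widehat K_\infty$.
\end{thm}

The difficulty is to choose the isomorphisms in \eqref{wand} consistently. Over $\N^2$ there is essentially one choice to make, as in the Berger-Coburn-Lebow model for commuting isometries \cite{bcl,stv}. In general we make the choices over finite subsets of $G$ and pass to a limit. Limits over such subsets are used for other purposes in \cite{e3,seh}.

Let $Q$ be a preordered set and $d:Q\to G$ an order-preserving map. For $x\le y$ write $X_{x,y}:=X_{d(x)^{-1}d(y)}$. A \emph{diagram} over $Q$ consists of $A$-spaces $H_x$ and embeddings $V_{x,y}:X_{x,y}\otimes H_y\to H_x$ for $x\le y$, such that $V_{x,x}$ is the action of $A$ and
\begin{equation}\label{diagram}
V_{x,z}=V_{x,y}(1\otimes V_{y,z})\quad\text{for }x\le y\le z.
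\end{equation}
We write $C_{x,y}$ for the orthogonal complement of the range of $V_{x,y}$. For a subset of $G$, the map $d$ is always the inclusion.

\begin{lemma}\label{ultra}
Suppose that over every finite $F\subseteq G$ there is a diagram with $\ker H_g=0$ and $K_{g^{-1}h}C_{g,h}=0$ for $g\le h$ in $F$. Then $k_A$ is injective.
\end{lemma}

\begin{proof}
Choose such a diagram $(H^F,V^F)$ for each $F$. For $x\in X_s$ and $g,gs\in F$, define $\psi^F_g(x):H^F_{gs}\to H^F_g$ by $\xi\mapsto V^F_{g,gs}(x\otimes\xi)$. Take all undefined spaces and operators to be zero. As soon as $F$ contains $g$, $gs$ and $gst$, we have
\[
\psi^F_g(x)^*\psi^F_g(x')=\psi^F_{gs}(\langle x,x'\rangle),\quad
\psi^F_g(x)\psi^F_{gs}(y)=\psi^F_g(xy),\quad\|\psi^F_g(a)\|=\|a\|
\]
for $x,x'\in X_s$, $y\in X_t$ and $a\in A$. If $a\in K_s$, then $\psi^F_g(a)=V^F_{g,gs}(\phi_s(a)\otimes1)(V^F_{g,gs})^*$, so
\[
\Big\|\psi^F_g(a)-\sum_i\psi^F_g(x_i)\psi^F_g(x_i')^*\Big\|\le\Big\|\phi_s(a)-\sum_i\Theta_{x_i,x_i'}\Big\|
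\]
for all finite sums. Let $H_g$ and $\psi_g(x):H_{gs}\to H_g$ be the ultraproducts along a cofinal ultrafilter on the finite subsets of $G$. All the displayed relations pass to the ultraproducts. Hence $\psi(x):=\bigoplus_g\psi_g(x)$ defines a Toeplitz representation on $\bigoplus_{g\in G}H_g$ which is coisometric on $K$ and faithful on $A$.
\end{proof}

To construct diagrams, we first enlarge $F$ by a variant of the Dedekind-MacNeille completion.

\begin{lemma}\label{completion}
Suppose that $P$ is crown-free and $F\subseteq G$ is finite. There are a finite partially ordered set $Q$ and order-preserving maps $\sigma:F\to Q$ and $d:Q\to G$ such that $g\le d(\sigma(g))\le g$ for $g\in F$, and such that each set $Q_o:=\{x\in Q:x\ge o\}$ is a meet-semilattice with no $n$-crown for $n\ge3$.
\end{lemma}

\begin{proof}
For $U\subseteq F$, let $U^\downarrow$ and $U^\uparrow$ be the sets of lower and upper bounds of $U$ in $F$. View subsets of $F$ as graphs by joining comparable elements. Let $Q$ consist of all connected components of the sets $U^\downarrow$ with $U\ne\emptyset$, ordered by inclusion, and put $\sigma(g)=\{g\}^\downarrow$. Each $S\in Q$ is non-empty and closed downwards in $F$, has $S^\uparrow\neq\emptyset$, and is a component of $(S^\uparrow)^\downarrow$. If $S,T\in Q$ contain $S_0\in Q$, then the component of $(S^\uparrow\cup T^\uparrow)^\downarrow$ containing $S_0$ is their meet in $Q_{S_0}$.

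We define $d(S)$ by induction on $|S|$ so that
\[
g\le d(S)\le h\text{ for }g\in S,\ h\in S^\uparrow,\qquad d(T)\le d(S)\text{ for }T\in Q,\ T\subseteq S.
\]
If $S=\sigma(g)$ for some $g$, choose one such $g$ as $d(S)$. Otherwise the members of $Q$ properly contained in $S$ cover $S$. They are closed downwards and $S$ is connected, so we can list them as $T_1,\dots,T_k$ with each $T_j$, $j>1$, meeting an earlier one. Put $c_1=d(T_1)$. Suppose that $c_{j-1}$ lies above $d(T_1),\dots,d(T_{j-1})$ and below $S^\uparrow$, and pick $g\in T_j\cap T_i$ with $i<j$. Then $c_{j-1}$ and $d(T_j)$ both lie above $g$ and below the finite set $S^\uparrow$. Since $gP$ is order-isomorphic to $P$, repeated interpolation in $gP$ gives $c_j$ above both of them and below $S^\uparrow$. We put $d(S)=c_k$.

Finally, suppose that $S,T\in Q_{S_0}$ and $d(S)\le d(T)$. Then $S\subseteq(T^\uparrow)^\downarrow$. As $S$ is connected and meets the component $T$, we get $S\subseteq T$. So $d$ is an order embedding of $Q_{S_0}$ in $d(S_0)P$, and $Q_{S_0}$ has no $n$-crown with $n\ge3$.
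\end{proof}

Kelly and Rival proved that a finite lattice with no $n$-crown for $n\ge3$ is dismantlable \cite{kr}. In particular, it has an element with at most one lower cover and at most one upper cover, whose removal leaves a sublattice. If the lattice has at least three elements, there is such an element other than the top and the bottom. This is clear for three elements. For a larger lattice, if the element provided is the top or the bottom, remove it and use induction.

\begin{lemma}\label{build}
Suppose that $P$ is crown-free and that the $A$-spaces $W_t$ satisfy \eqref{wand}. Then over every finite $F\subseteq G$ there is a diagram with $H_g\cong W_\infty$ and $C_{g,h}\cong W_{g^{-1}h}$.
\end{lemma}

\begin{proof}
Take $Q$, $\sigma$ and $d$ from Lemma~\ref{completion}, and write $W_{x,y}:=W_{d(x)^{-1}d(y)}$. Call a diagram \emph{good} if $H_x\cong W_\infty$ and $C_{x,y}\cong W_{x,y}$ throughout.

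We claim that if $B\subseteq Q_o$ is a meet-semilattice containing $o$, then every good diagram over $B\setminus\{o\}$ extends to a good diagram over $B$. If $B=\{o\}$, take $H_o=W_\infty$. Otherwise adjoin a top element $\top$ to $B$. The resulting lattice has an element $y\ne o,\top$ with a unique lower cover $x$ and a unique upper cover $z$. By induction on $|B|$, the restriction of our diagram to $B\setminus\{o,y\}$ has a good extension to $B\setminus\{y\}$. Only $V_{o,y}$ remains to be defined.

If $x\ne o$, put $V_{o,y}=V_{o,x}(1\otimes V_{x,y})$. Every element strictly below $y$ is below $x$, and so all new instances of \eqref{diagram} follow from old ones. Moreover $C_{o,y}\cong C_{o,x}\oplus(X_{o,x}\otimes C_{x,y})\cong W_{o,y}$ by \eqref{wand}.

If $x=o$ and $z=\top$, then \eqref{diagram} imposes no condition. We define $V_{o,y}$ using an isomorphism $H_o\cong W_{o,y}\oplus(X_{o,y}\otimes H_y)$, which exists by \eqref{wand} with $t=\infty$.

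If $x=o$ and $z\ne\top$, then $1\otimes V_{y,z}$ and \eqref{wand} give isomorphisms
\begin{align*}
X_{o,y}\otimes H_y&\cong(X_{o,z}\otimes H_z)\oplus(X_{o,y}\otimes C_{y,z}),\\
C_{o,z}&\cong W_{o,y}\oplus(X_{o,y}\otimes C_{y,z}).
\end{align*}
Let $V_{o,y}$ be $V_{o,z}$ on the first summand of $X_{o,y}\otimes H_y$, and the displayed embedding into $C_{o,z}$ on the second. Then $C_{o,y}\cong W_{o,y}$ and \eqref{diagram} holds for $o\le y\le z$. The other instances follow, because every element strictly above $y$ is above $z$. This proves the claim.

Now add the points of $Q$ one at a time, each after all the points above it. The relations involving a new point $o$ involve only $Q_o$, so the claim gives a good diagram over $Q$.

It remains to return to $F$. If $u$ is a unit of $P$, then $W_u$ embeds in $W_{uu^{-1}}=0$, so $W_{ut}\cong X_u\otimes W_t$ and $W_{su}\cong W_s$. For $g\in F$, the element $u_g:=g^{-1}d(\sigma(g))$ is a unit, and we put $H_g=X_{u_g}\otimes H_{\sigma(g)}\cong W_\infty$. For $g\le h$, let $s=g^{-1}h$ and $r=d(\sigma(g))^{-1}d(\sigma(h))$, so that $su_h=u_gr$. Identify $X_s\otimes X_{u_h}$ with $X_{u_g}\otimes X_r$, and put $V_{g,h}=1\otimes V_{\sigma(g),\sigma(h)}$. Associativity in $X$ gives \eqref{diagram}, and $C_{g,h}\cong X_{u_g}\otimes W_r\cong W_{su_h}\cong W_s$.
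\end{proof}

\begin{proof}[Proof of Theorem~\ref{kernel}]
Put $R=\widehat K_\infty$, and suppose first that $R=0$. By Lemma~\ref{compact}(c), the ideals $N_s=\widehat K_s\cap J(X_s)$ and $N_\infty=0$ are coherent. By Lemma~\ref{generic}(b), the spaces $W_t=W(N_t)$ satisfy \eqref{wand}. Since $\ker W_\infty=0$ and $K_sW_s=0$, Lemmas~\ref{build} and~\ref{ultra} show that $k_A$ is injective.

In general, \eqref{coh} gives $R\subseteq\widehat K_s$ and $R\subseteq X_s^{-1}(R)$. So the modules $Y_s=X_s/X_sR$ form a product system over $A/R$, for which $(\widehat K_t/R)$ is a coherent family vanishing at $\infty$. The map $\LL(X_s)\to\LL(Y_s)$ takes each $\Theta_{x,y}$ to the corresponding operator on $Y_s$, so the image $K_s'$ of $K_s$ lies in $J(Y_s)$. By the first case, $A/R$ embeds in $\OO(K',Y)$. The composition $X\to Y\to\OO(K',Y)$ is coisometric on $K$, and therefore $\ker k_A\subseteq R$. Lemma~\ref{lower} gives the other inclusion.
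\end{proof}

\section{Injectivity of $j_A:A\to A\rtimes_{\alpha,L}P$}\label{sec-inj}

Let $A$ be a unital $C^*$-algebra and $P$ a monoid. An \emph{Exel system} $(A,\alpha,L)$ over $P$ consists of endomorphisms $\alpha_s$ and positive linear maps $L_s$ of $A$ such that $\alpha_e=L_e=\id$ and
\[
\alpha_{st}=\alpha_s\circ\alpha_t,\qquad L_{st}=L_t\circ L_s,\qquad L_s(\alpha_s(a)b)=aL_s(b).
\]
Let $M_s$ be the Hilbert bimodule of $(A,\alpha_s,L_s)$ \cite{e1,br}. It contains a dense image $q_s(A)$ of $A$, with
\[
a\cdot q_s(b)\cdot c=q_s(ab\alpha_s(c)),\qquad\langle q_s(a),q_s(b)\rangle=L_s(a^*b).
\]
The multiplication $q_s(a)q_t(b)=q_{st}(a\alpha_s(b))$ makes $M=(M_s)$ a product system. Its Toeplitz representations with $\psi_e$ unital have the form $\psi_s(q_s(a))=\rho(a)V_s$, where $\rho$ is a unital homomorphism, $V$ is a monoid homomorphism, and
\begin{equation}\label{TC}
V_s\rho(a)=\rho(\alpha_s(a))V_s,\qquad V_s^*\rho(a)V_s=\rho(L_s(a)).
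\end{equation}
From now on we put
\[
K_s:=[A\alpha_s(A)A]\cap J(M_s)\quad\text{and}\quad A\rtimes_{\alpha,L}P:=\OO(K,M),
\]
and we write $(j_A,T)$ for the universal pair $(\rho,V)$. Larsen defined the crossed product for abelian $P$ using redundancies, and proved that it is this algebra \cite{lar}.

As in \cite{br}, $L_s$ is \emph{faithful} on an ideal $I$ if $L_s(a^*a)\ne0$ for each non-zero $a\in I$. It is \emph{almost faithful} on $I$ if for each non-zero $a\in I$ there is $b\in A$ with $L_s((ab)^*ab)\neq0$; equivalently, $I\cap\ker\phi_s=0$. Note also that ideals $I$ and $I'$ satisfy $I\subseteq M_s^{-1}(I')$ exactly when $L_s(I)\subseteq I'$.

\begin{thm}\label{main}
Let $P$ be a submonoid of a group. If $(A,\alpha,L)$ is an Exel system over $P$ and $j_A$ is injective, then
\begin{itemize}
\item[(E1)] $L_s$ is almost faithful on $K_s$ for all $s\in P$, and
\item[(E2)] $L_s(K_{st})\subseteq K_t$ for all $s,t\in P$.
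\end{itemize}
The converse holds for every Exel system over $P$ if and only if $P$ is crown-free. In that case $\ker j_A=\widehat K_\infty$ for every Exel system over $P$.
\end{thm}

We need a lemma and a supply of examples.

\begin{lemma}\label{maximal}
Every ideal $N\subseteq J(M_s)$ with $N\cap\ker\phi_s=0$ is contained in $K_s$.
\end{lemma}

\begin{proof}
Let $(u_\lambda)$ be an approximate identity for $[A\alpha_s(A)A]$. Since $q_s(b)=b\alpha_s(1)\cdot q_s(1)$, we have $\phi_s(u_\lambda)\to1$ pointwise. For $a\in N$ the operator $\phi_s(a)$ is compact, so $\phi_s(u_\lambda a)\to\phi_s(a)$ in norm. As $\phi_s$ is isometric on $N$, we get $a=\lim u_\lambda a\in[A\alpha_s(A)A]$.
\end{proof}

A \emph{signed system of length $n$} consists of disjoint finite sets $E_1,\dots,E_n$ indexing unknowns, and a finite non-empty set $\FF$ of equations, where $f\in\FF$ has the form
\[
u_{f_1}u_{f_2}\cdots u_{f_n}=\varepsilon_f1,\qquad f_j\in E_j,\quad\varepsilon_f=\pm1.
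\]
It is \emph{solvable} if it has a solution in unitaries on a non-zero Hilbert space. We prove the following in \S\ref{sec-crown}.

\begin{prop}\label{encode}
Suppose that a submonoid $P$ of a group has an $n$-crown. For each signed system of length $n$ there is an Exel system over $P$ satisfying \textup{(E1)} and \textup{(E2)}, for which $j_A$ is injective if and only if the signed system is solvable. If only finitely many elements of $P$ lie below elements of the crown, then $A$ is finite-dimensional.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $K_\infty=0$. Suppose that $j_A$ is injective. Lemmas~\ref{lower} and~\ref{compact}(c) give a coherent family $N$ with $N_\infty=0$ and $K_s\subseteq N_s\subseteq J(M_s)$. Then $N_s\cap\ker\phi_s=0$, so $N_s=K_s$ by Lemma~\ref{maximal}. Thus $K$ is coherent, which implies (E1) and (E2).

Conversely, assume (E1) and (E2). We show that $K$ is coherent. Condition (E1) is \eqref{coh} for $t=\infty$. For $t\in P$, put $N=K_s\cap M_s^{-1}(K_t)$. By (E2) and Lemma~\ref{compact}(b), $K_{st}$ lies in $M_s^{-1}(K_t)$ and in $J(M_s)$. Since $\alpha_{st}(A)\subseteq\alpha_s(A)$, it follows that $K_{st}\subseteq N$. On the other hand, $N\subseteq J(M_{st})$ by Lemma~\ref{compact}(a), and
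\[
N\cap\ker\phi_{st}=K_s\cap M_s^{-1}(K_t\cap\ker\phi_t)=K_s\cap\ker\phi_s=0.
\]
So $N\subseteq K_{st}$ by Lemma~\ref{maximal}. Hence $K$ is coherent and $\widehat K_\infty=0$. The assertions for crown-free $P$ now follow from Theorem~\ref{kernel}.

If $P$ has an $n$-crown, apply Proposition~\ref{encode} to the two equations $u_1\cdots u_n=1$ and $u_1\cdots u_n=-1$. The resulting system satisfies (E1) and (E2), and $j_A$ is not injective.
\end{proof}

The proof shows that the conclusion of Theorem~\ref{kernel} also characterises crown-free monoids.

Exel's original construction imposes the coisometry relation only at the generator of $\N$. Theorem~\ref{kernel} covers that convention too, and gives the following explicit criterion for two endomorphisms.

\begin{cor}\label{two}
Let $(A,\alpha,L)$ be an Exel system over $\N^2$, with generators $s$ and $t$. Put $K'_s=K_s$, $K'_t=K_t$, and $K'_r=0$ for all other $r$. Then $A$ embeds in $\OO(K',M)$ if and only if $L_s$ and $L_t$ are almost faithful on $K_s$ and $K_t$ respectively, and
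\[
K_s\cap M_s^{-1}(K_t)=K_t\cap M_t^{-1}(K_s).
\]
\end{cor}

\begin{proof}
If $A$ embeds, then as above there is a coherent family $N$ with $N_\infty=0$, $N_s=K_s$ and $N_t=K_t$. This gives almost faithfulness, and both sides of the identity equal $N_{s+t}$. Conversely, the conditions imply that the maps $\Phi_s(I)=K_s\cap M_s^{-1}(I)$ and $\Phi_t(I)=K_t\cap M_t^{-1}(I)$ commute and fix the zero ideal. They generate an action $\Phi$ of $\N^2$ with $\Phi_r(I)=\Phi_r(A)\cap M_r^{-1}(I)$. So $N_r=\Phi_r(A)$ and $N_\infty=0$ form a coherent family containing $K'$, and Theorem~\ref{kernel} applies.
\end{proof}

When $\alpha_t=L_t=0$, the algebra $\OO(K',M)$ is Exel's crossed product, and Corollary~\ref{two} is \cite[Theorem~4.2]{br}. The next example shows that the two conventions differ, and that (E2) is needed already for $P=\N$.

\begin{example}
On $A=M_2(\C)\oplus\C\oplus\C$, define
\[
\alpha(m,\lambda,\mu)=(\diag(\lambda,\mu),\lambda,0),\qquad L(m,\lambda,\mu)=(0,m_{11}+\lambda,m_{22}).
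\]
For $n\ge1$ we have $K_n=M_2(\C)\oplus\C\oplus0$, and $L^n$ is almost faithful on $K_n$. But $L(K_2)\not\subseteq K_1$. So $A$ embeds in Exel's crossed product and not in Larsen's.
\end{example}

\begin{remark}\label{directed}
If the endomorphisms are unital, then $K_s=J(M_s)$. In this case (E1) says that every $\phi_s$ is injective, and (E2) holds by Lemma~\ref{compact}(a). So almost faithfulness alone is the criterion over crown-free monoids. It is also the criterion over directed submonoids of groups, as one expects from \cite{sy,am,seh}. Indeed, we may take $G=PP^{-1}$, choose an upper bound $r$ for $F$ and a faithful $A$-space $H$, and apply Lemma~\ref{ultra} to $H_g=M_{g^{-1}r}\otimes H$, where every $C_{g,h}$ is zero. Example~\ref{unital} shows that it is not the criterion in general. We have not determined the exact class of monoids for which it suffices for unital endomorphisms.
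\end{remark}

\section{Monoids with a crown}\label{sec-crown}

\begin{proof}[Proof of Proposition~\ref{encode}]
Let $(a_j,b_i)$ be the crown, and let $D$ be the set of $x\in P$ which lie below some $b_i$. We treat $D$ as a polygon. Call $x\in D$ \emph{interior} if it lies above no $a_j$, \emph{on side $j$} if it lies above $a_j$ and no other $a_k$, and \emph{at corner $i$} if it lies above two of the $a_j$ and below $b_i$. By the definition of a crown, each $x\in D$ has exactly one of these types. The identity is interior, $a_j$ is on side $j$, and $b_i$ is at corner $i$. Suppose that $x\le y$ in $D$. If $x$ is at a corner, then $y$ is at the same corner. If $x$ is on side $j$, then $y$ is on side $j$ or at corner $j-1$ or $j$.

We glue together one polygon for each equation. Let $\Omega$ be the quotient of $\FF\times D$ which identifies $(f,x)$ with $(f',x)$ when $x$ is at a corner, or when $x$ is on side $j$ and $f_j=f'_j$. Let $\Omega_s$ be the set of classes $[f,x]$ with $xs\in D$, and on $\Omega_s$ put $[f,x]s=[f,xs]$. This is well-defined by the remarks on types, and it is at most $|\FF|$-to-one because $P$ is cancellative. Also $\omega(st)$ is defined exactly when $(\omega s)t$ is, and then they are equal.

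For $x\le y$ in $D$, put $\eta(x,y)=1$ if $x$ is on side $1$ and $y$ is at corner $n$, and $\eta(x,y)=0$ otherwise. For $\omega=[f,x]\in\Omega_{st}$, put
\[
c(\omega,s,t)=\varepsilon_f^{\,\eta(x,xs)+\eta(xs,xst)-\eta(x,xst)}.
\]
The exponent vanishes unless $x$ is interior, in which case $\omega$ determines $f$. So $c$ is well-defined, and its form gives $c(\omega s,t,r)c(\omega,s,tr)=c(\omega,s,t)c(\omega,st,r)$.

\emph{The system.} Let $\HH$ be $\C$ if $D$ is finite and $\ell^2(D)$ otherwise, and put $\HH_\omega=\ell^2(\{r\in P:\omega\in\Omega_r\})\otimes\HH$. For $\omega\in\Omega_s$, define an isometry $v_{\omega,s}:\HH_{\omega s}\to\HH_\omega$ by $\delta_r\otimes\xi\mapsto c(\omega,s,r)\delta_{sr}\otimes\xi$. Then $v_{\omega,e}=1$ and
\begin{equation}\label{twist}
v_{\omega,s}v_{\omega s,t}=c(\omega,s,t)v_{\omega,st}.
\end{equation}
On $A=\prod_{\omega\in\Omega}B(\HH_\omega)$, define
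\[
\alpha_s(a)_\omega=v_{\omega,s}a_{\omega s}v_{\omega,s}^*,\qquad L_s(a)_\nu=\sum_{\omega s=\nu}v_{\omega,s}^*a_\omega v_{\omega,s},
\]
with $\alpha_s(a)_\omega=0$ for $\omega\notin\Omega_s$. The signs in \eqref{twist} cancel in these formulas, so we have an Exel system.

The map $q_s(a)\mapsto(a_\omega v_{\omega,s})_\omega$ identifies $M_s$ with $\prod_{\omega\in\Omega_s}B(\HH_{\omega s},\HH_\omega)$. The operations become
\begin{gather*}
(a\cdot m\cdot b)_\omega=a_\omega m_\omega b_{\omega s},\qquad
\langle m,m'\rangle_\nu=\sum_{\omega s=\nu}m_\omega^*m'_\omega,\\
(mm'')_\omega=c(\omega,s,t)m_\omega m''_{\omega s}
\end{gather*}
for $m,m'\in M_s$ and $m''\in M_t$. If $\omega\mapsto\omega s$ is injective on $Z\subseteq\Omega_s$, then $\phi_s(1_Z\alpha_s(1))=\Theta_{q_s(1_Z),q_s(1_Z)}$. Finitely many such sets partition $\Omega_s$, so $\alpha_s(1)\in J(M_s)$. The ideal generated by $\alpha_s(1)$ is $1_{\Omega_s}A$. This is clear when $D$ is finite, and otherwise it holds because all the $\HH_\omega$ have the same dimension. Thus $K_s=1_{\Omega_s}A$, and (E1) and (E2) follow at once.

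\emph{An embedding gives a solution.} Let $\psi$ be a representation of $M$ on $H$ which is coisometric on $K$ and faithful on $A$. Choose unit vectors $\xi_\omega\in\HH_\omega$, and let $p_\omega\in A$ be the corresponding rank-one projections. Let $m_{\omega,s}\in M_s$ be supported at $\omega$, where it is the rank-one partial isometry taking $\xi_{\omega s}$ to $\xi_\omega$. Then $\langle m_{\omega,s},m_{\omega,s}\rangle=p_{\omega s}$ and $\Theta_{m_{\omega,s},m_{\omega,s}}=\phi_s(p_\omega)$. So $w_{\omega,s}:=\psi_s(m_{\omega,s})$ is a unitary between the non-zero spaces $\psi_e(p_{\omega s})H$ and $\psi_e(p_\omega)H$, and
\begin{equation}\label{twistw}
w_{\omega,s}w_{\omega s,t}=c(\omega,s,t)w_{\omega,st}.
\end{equation}
Write $w_f(x,y)=w_{[f,x],x^{-1}y}$. The spaces $H_i=\psi_e(p_{[f,b_i]})H$ do not depend on $f$, and the unitary
\[
u_{f_j}:=w_f(a_j,b_{j-1})^*w_f(a_j,b_j):H_j\to H_{j-1}
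\]
depends only on $f_j$. Apply \eqref{twistw} to $e\le a_j\le b_{j-1}$ and $e\le a_j\le b_j$. It shows that $u_{f_j}$ is $w_f(e,b_{j-1})^*w_f(e,b_j)$, multiplied by $\varepsilon_f$ when $j=1$. Hence $u_{f_1}\cdots u_{f_n}=\varepsilon_f1$. Identifying all the $H_i$ with one Hilbert space gives a solution.

\emph{A solution gives an embedding.} Take a solution on a space $H\ne0$. Put $g_f(x)=1$ if $x$ is interior, and $g_f(x)=u_{f_1}\cdots u_{f_j}$ if $x$ is on side $j$ or at corner $j$, where $1\le j\le n$. For $x\le y$ put
\[
w_f(x,y)=\varepsilon_f^{\,\eta(x,y)}g_f(x)^*g_f(y).
\]
If $x$ is on side $j$ and $y$ is at corner $j-1$, this equals $u_{f_j}^*$; for $j=1$ we use equation $f$. In all other cases where $x$ is not interior it equals $1$. So $w_{[f,x],s}:=w_f(x,xs)$ is well-defined, and it satisfies \eqref{twistw}. On $\bigoplus_\omega\HH_\omega\otimes H$, put $\rho(a)=a\otimes1$ and
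\[
(V_s\xi)_\omega=(v_{\omega,s}\otimes w_{\omega,s})\xi_{\omega s}\quad\text{for }\omega\in\Omega_s,
\]
with the other coordinates zero. Then \eqref{TC} holds, and $V_sV_t=V_{st}$ because $c^2=1$. The ranges of the operators $\rho(a)V_s$ span a dense subspace of the range of $\rho(1_{\Omega_s})$, so \eqref{coiso} holds. Since $\rho$ is faithful, $j_A$ is injective.
\end{proof}

For the crown in $\N^3$ from Example~\ref{Nd}, the algebra is
\[
A=M_7(\C)^{\FF}\oplus M_3(\C)^{E}\oplus\C^3,
\]
where $E$ indexes the unknowns which occur. The generating endomorphisms and transfer operators have integer matrices with respect to the matrix units, and these can be computed from the signed system. We now encode the word problem in signed equations, an idea familiar from Slofstra's work on linear system games \cite{slo}.

\begin{cor}
No algorithm decides whether $j_A$ is injective for finite-dimensional Exel systems over $\N^3$ given by integer matrices, even among systems satisfying \textup{(E1)} and \textup{(E2)}.
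\end{cor}

\begin{proof}
By the Novikov-Boone theorem \cite[Chapter~12]{rot}, there is a finitely presented group $\Gamma$ with unsolvable word problem. Given a word $w$, take new letters $y,z$ and put $w'=wyw^{-1}y^{-1}$. Consider the relations of $\Gamma$, together with $zw'z^{-1}w'^{-1}=-1$, as equations for unitaries on a non-zero Hilbert space. If $w=1$ in $\Gamma$, there is no solution. Otherwise $w'$ has infinite order in $\Gamma*\langle y\rangle$. In the regular representation it is then a multiple of the bilateral shift, hence unitarily equivalent to $-w'$, and there is a solution.

Introduce unknowns for the identity, for initial segments of the relators, and for inverses. This gives an equivalent system with a finite set $S$ of unknowns, an involution $x\mapsto\bar x$ of $S$, and an element $\iota=\bar\iota$. Its equations are $\iota=1$, $x\bar x=1$, and finitely many of the form $xx'x''=\pm1$. Take three copies $\{x_j:x\in S\}$ of $S$. Impose $x_1x_2'x_3''=\pm1$ for each equation of the last kind, and $x_1x_2'x_3''=1$ whenever $(x,x',x'')$ is a permutation of some $(v,\bar v,\iota)$ with $v\in S$.

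A solution of the old system clearly solves this signed system. Conversely, given a solution of the signed system, replace $x_1,x_2,x_3$ by $x_1\iota_1^*$, $\iota_1x_2\iota_3$, $\iota_3^*x_3$. The equations still hold, and now $\iota_1=\iota_2=\iota_3=1$. So $x_i=\bar x_j^*$ whenever $i\ne j$. Thus $x_1=x_2=x_3$, and we have solved the old system. Proposition~\ref{encode} therefore turns $w$ effectively into an Exel system for which $j_A$ is injective exactly when $w\ne1$.
\end{proof}

\section{Faithful transfer operators}\label{sec-faithful}

In this section $P$ need not be cancellative.

\begin{thm}\label{faithful}
Let $(A,\alpha,L)$ be an Exel system over any monoid $P$. If $L_s$ is faithful on $K_s$ for every $s\in P$, then $j_A$ is injective.
\end{thm}

This contains Exel's embedding theorem \cite[Theorem~4.12]{e2}. The proof avoids the problem of consistent choices by implementing each transfer operator canonically. It follows Haagerup's implementation of automorphisms \cite{haa}; for commutative algebras, operators of this kind on half-densities are studied in \cite{bj}.

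Let $\MM=A^{**}$ act in standard form on $H=L^2(\MM)$, with conjugation $\JJ$. We use the following facts from \cite{haa} and \cite[Chapter~IX]{tak}. Each normal positive functional $\varphi$ is given by a unique vector $\varphi^{1/2}$ in the natural cone. These vectors span $H$, and every vector has the form $x\varphi^{1/2}$ with $x\in\MM$. We have $[\MM\varphi^{1/2}]=\JJ\supp(\varphi)\JJ H$. For a projection $p$ we have $L^2(p\MM p)=p\JJ p\JJ H$, and $\JJ p\JJ=p$ if $p$ is central. Finally, if $E:\MM_1\to\MM_0$ is a faithful normal conditional expectation, then $\varphi^{1/2}\mapsto(\varphi\circ E)^{1/2}$ extends to an $\MM_0$-linear isometry $L^2(\MM_0)\to L^2(\MM_1)$. (This is the inclusion of the GNS space of a faithful normal semifinite weight $\omega$ in that of $\omega\circ E$, which respects the modular data by Takesaki's theorem.)

\begin{lemma}\label{standard}
Let $L$ be a transfer operator for an endomorphism $\alpha$ of $A$. Extend both normally to $\MM$, and let $1-p$ be the largest projection annihilated by $L$. There is a bounded operator $V$ on $H$ with $V\varphi^{1/2}=(\varphi\circ L)^{1/2}$. It satisfies $Vx=\alpha(x)V$ and $V^*xV=L(x)$ for $x\in\MM$, and $[AVH]\supseteq\JJ p\JJ H$.
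\end{lemma}

\begin{proof}
The transfer identity persists on $\MM$. It shows that $c=L(1)$ is central, because $xc=L(\alpha(x))=cx$. Let $z$ be the support of $c$. The maps $(c+1/k)^{-1}L$ increase to a normal transfer operator $L'$ with $L'(1)=z$ and $L=cL'$, which also has support $p$. The left ideal $\{y:L(y^*y)=0\}=\MM(1-p)$ is invariant under right multiplication by $\alpha(\MM)$, so $p$ commutes with $\alpha(\MM)$. Also $p\le\alpha(z)$, since $L(1-\alpha(z))=0$. Thus $\beta(x)=\alpha(x)p$ is a unital normal homomorphism $\MM z\to p\MM p$ with $L'\circ\beta=\id$, and $\beta\circ L'$ is a faithful normal conditional expectation of $p\MM p$ onto $\beta(\MM z)$.

We obtain an isometry $V':zH\to H$ with $V'\varphi^{1/2}=(\varphi\circ L')^{1/2}$ and $V'x=\alpha(x)V'$. Put $V=V'c^{1/2}$. Since $c^{1/2}\varphi^{1/2}=\varphi(c\,\cdot)^{1/2}$, it has the required values, and $Vx=\alpha(x)V$. For $\xi=y\varphi^{1/2}$ we have
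\[
(xV\xi\mid V\xi)=\varphi\big(L(\alpha(y)^*x\alpha(y))\big)=(L(x)\xi\mid\xi),
\]
so $V^*xV=L(x)$. The last assertion holds because $p$ is the supremum of the projections $\supp(\varphi\circ L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{faithful}]
Let $V_s$ and $p_s$ be given by Lemma~\ref{standard} for $(\alpha_s,L_s)$. Then
\[
V_sV_t\varphi^{1/2}=(\varphi\circ L_t\circ L_s)^{1/2}=V_{st}\varphi^{1/2},
\]
so we have a Toeplitz representation of $M$ on $H$ which is faithful on $A$. It suffices to show that $K_s(1-p_s)=0$. For then the central support $z_s$ of $K_s$ satisfies $z_sH=\JJ z_s\JJ H\subseteq\JJ p_s\JJ H\subseteq[AV_sH]$, which gives \eqref{coiso}.

The elements $b\in K_s$ with $bh=b$ for some $h\in K_s$ span a dense subspace of $K_s$. Fix such $b$ and $h$. Choose a finite sum $k=\sum_i\Theta_{q_s(a_i),q_s(a_i')}$ with $\|\phi_s(h)-k\|<1$. Then $Y=1-\phi_s(h)+k$ is invertible, and $\phi_s(b)Y=\phi_s(b)k$. Hence
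\[
\phi_s(b)=\phi_s(b)kY^{-1}=\sum_i\Theta_{q_s(ba_i),m_i}
\]
for some $m_i\in M_s$. Evaluate this at $q_s(x)$. Faithfulness says that $q_s$ is injective on $K_s$, so
\[
bx=\sum_iba_i\,\alpha_s(\langle m_i,q_s(x)\rangle)\quad\text{for }x\in A.
\]
The Cauchy-Schwarz inequality now gives a constant $C$ with $x^*b^*bx\le C\alpha_s(L_s(x^*x))$ for all $x\in A$. By Kaplansky density and normality, this holds for $x\in\MM$. Taking $x=1-p_s$ gives $b(1-p_s)=0$.
\end{proof}

\begin{cor}
Let $(A,\alpha,L)$ be an Exel system over any monoid $P$, with $A$ commutative. Then $\ker j_A$ is the smallest ideal $R$ such that, for every $s\in P$,
\[
L_s(R)\subseteq R\quad\text{and}\quad\{a\in K_s:L_s(a^*a)\in R\}\subseteq R.
\]
In particular, $j_A$ is injective if and only if $L_s$ is faithful on $K_s$ for every $s\in P$.
\end{cor}

\begin{proof}
Commutativity gives $L_s((ab)^*ab)\le\|b\|^2L_s(a^*a)$, so the second condition says that $K_s\cap M_s^{-1}(R)\subseteq R$. By Lemma~\ref{lower}, $\ker j_A$ satisfies both conditions.

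Let $R$ be any ideal which satisfies them, and let $V_s$ be as in the last proof. The subspace $H_R$ of $H$ annihilated by $R$ is spanned by the $\varphi^{1/2}$ with $\varphi(R)=0$, so it is invariant under each $V_s$. Restriction gives a Toeplitz representation on $H_R$, and $\ker H_R=R$. We check \eqref{coiso}. If it fails at $s$, then $H_R\ominus[AV_sH_R]$ contains a non-zero cyclic $A$-space $C$ with $[K_sC]=C$. By Lemma~\ref{generic}(a), $C$ embeds in $M_s\otimes W(R)$, and hence in a multiple of $M_s\otimes H_R\cong[AV_sH_R]$. But $\MM$ is maximal abelian on $H$, so orthogonal invariant subspaces carry disjoint representations. This contradiction proves \eqref{coiso}, and therefore $\ker j_A\subseteq R$.
\end{proof}

\begin{example}\label{unital}
Almost faithfulness is not enough in Theorem~\ref{faithful}, even if $A$ is simple and all the maps are unital. In the free monoid on $x_1,x_2,y_1,y_2,t$, let $P$ be the submonoid generated by the eight elements $x_i$, $x_it$, $y_j$, $ty_j$. Two factorisations of a word differ only at subwords $x_ity_j$, so $P$ is presented by the four relations $(x_it)y_j=x_i(ty_j)$.

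Let $A$ be the Cuntz algebra $\OO_2=C^*(S_1,S_2)$. Put
\[
v_{x_1}=v_{x_2}=v_{x_1t}=1,\qquad v_{x_2t}=S_1S_1^*-S_2S_2^*,\qquad v_{y_j}=v_{ty_j}=S_j.
\]
Let $\alpha_s=\Ad v_s$ for the first four generators, and $\alpha_s(a)=S_1aS_1^*+S_2aS_2^*$ for the others. Then $\alpha_s(a)v_s=v_sa$, so $L_s(a)=v_s^*av_s$ is a transfer operator. We have $v_{x_it}v_{y_j}=\varepsilon_{ij}v_{x_i}v_{ty_j}$, where $\varepsilon_{22}=-1$ and the other signs are $1$. Both $\alpha$ and $L$ respect the four relations, so we get an Exel system over $P$. Every $L_s$ is unital, and hence almost faithful on the simple algebra $A$.

For a generator $s$, the element $q_s(a)$ depends only on $av_s$. It follows that $q_s(v_sv_s^*)=q_s(1)$ and $\phi_s(1)=\Theta_{q_s(v_s^*),q_s(v_s^*)}$. So in the crossed product $u_s=j_A(v_s^*)T_s$ is a unitary which commutes with $j_A(A)$, and $T_s=j_A(v_s)u_s$. The relations of $P$ now give
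\[
u_{x_i}^*u_{x_it}=\varepsilon_{ij}\,u_{ty_j}u_{y_j}^*\quad\text{for }i,j\in\{1,2\}.
\]
These four equations force $1=-1$, and so $A\rtimes_{\alpha,L}P=0$.
\end{example}

\end{document}
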